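\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[K-stability of blow-ups of projective bundles]{A short proof of the K-stability criterion for blow-ups of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

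\begin{abstract}
Let $V$ be a Fano manifold with $-K_V\sim_\Q rL$, $r>1$, and let $Y$ be the blow-up of $\P_V(L\oplus\cO_V)$ along a smooth divisor $B\sim_\Q 2L$ of a positive section. Mallory proved that $Y$ is K-semistable, or K-polystable, exactly when $(V,aB)$ is, for an explicit constant $a$. We give a short proof by listing the torus-invariant members of $|-mK_Y|$. It needs no Abban--Zhuang estimate, Zariski decomposition or computation of the Futaki character, and it also applies when $V$ is klt and $B$ is any member of $|2L|$.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS15,Tia15}, and the same condition selects the Fano varieties parametrized by K-moduli spaces \cite{Xu25}. By the criterion of Fujita and Li \cite{Fuj19,Li17}, K-stability is governed by the $\beta$-invariants of divisorial valuations, and when a torus acts only the invariant valuations matter \cite{LX20,LWX21,Zhu21}. In examples these invariants are usually estimated, often by the method of Abban and Zhuang \cite{AZ22}. This paper concerns a class of varieties for which it is easier to compute them.

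Let $V$ be a Fano variety of dimension $n-1\geq 1$, let $L$ be an ample line bundle with $-K_V\sim_\Q rL$ for some $r>1$, and let $B\sim_\Q 2L$ be an effective divisor. Let $Y$ be the blow-up of $\P_V(L\oplus\cO_V)$ along the copy of $B$ in a positive section. Such varieties are among the Casagrande--Druel varieties of \cite{CDFKM}. They include the sextic del Pezzo surface and the Fano threefolds in the Mori--Mukai families 3.9, 3.19 and 4.2. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{Mallory \cite[Theorem 1.1]{Mal24}}]\label{main}
Suppose that $V$ and $B$ are smooth, and put
\[
a=\frac{r^{n+1}-(r-1)^{n+1}-(n+1)(r-1)^n}{2(n+1)\bigl(r^n-(r-1)^n\bigr)}.
\]
Then $Y$ is K-semistable (resp.\ K-polystable) if and only if $(V,aB)$ is.
\end{thm}

We know of two earlier proofs. Mallory refines the anticanonical ring along a section of $Y\to V$, using Zariski decompositions and Kawamata--Viehweg vanishing. One implication then comes from the Abban--Zhuang inequality. To apply it, a valuation is first moved into position by an involution of $Y$ and by Li's twisting formula \cite{Li22}, which requires the vanishing of the Futaki character. The other implication comes from a particular way of lifting divisors from $V$ to $Y$. The second proof, due to Wang and recorded in \cite{Mal24}, applies the general criterion of \cite[Theorem 1.1]{Wan24}. That criterion also rests on the Abban--Zhuang method, and takes the Futaki character and the refinement as input. A numerical sufficient condition for the K-polystability of $Y$ had been given in \cite[Theorem 1.10]{CDFKM}.

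Our proof consists of one computation. The torus $\T=\G_m$ acts on the fibres of $Y\to V$. Each weight space of $H^0(Y,-mK_Y)$ is a complete linear system on $V$ plus an explicit fixed divisor, as one sees from the divisor of the fibre coordinate (Lemma~\ref{sections}). Averaging over the weights, with $j$ paired with $-j$, gives
\begin{equation}\label{identity}
\beta_Y(v)=\beta_{V,aB}\bigl(v|_{\C(V)}\bigr)
\end{equation}
for \emph{every} $\T$-invariant divisorial valuation $v$, wherever it is centred. This settles both directions of the semistable case at once. The polystable case follows because $v$ comes from a $\G_m$-action exactly when its restriction does. None of the tools named in the previous paragraph is needed. The only theorem on K-stability that we use is the equivariant valuative criterion, which is also the starting point of \cite{Mal24}.

The identity \eqref{identity} is implicit in \cite{Mal24}. It is proved there for one lift of each divisor over $V$ \cite[Proposition 4.15]{Mal24}, by matching the weight spaces with the refinement, and is carried to the other lifts by twisting. What we add is a direct derivation, and the observation that it makes the estimates unnecessary. The limit that produces $a$ is that of \cite[Lemma 4.5]{Mal24}, and we lift $\G_m$-actions by linearizing $L$ as in \cite[Proposition 4.18]{Mal24}. Reading weight spaces on the quotient is standard for varieties with a torus action \cite{PS11}; it was used to study K-stability in complexity one in \cite{IS17}, and in the toric case in \cite{BJ20}.

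Mallory expected that the smoothness hypothesis could be weakened, and the semistable statement is announced without it, under his name, in \cite[Theorem 1.17]{CDFKM}. Our argument gives the following with almost no change.

\begin{thm}\label{singular}
Suppose that $V$ is klt and that $B$ is any member of $|2L|$. Then $Y$ is a klt Fano variety. It is K-semistable (resp.\ K-polystable) if and only if $(V,aB)$ is a K-semistable (resp.\ K-polystable) log Fano pair.
\end{thm}

In Section~\ref{other} we note that Lemma~\ref{sections} also recovers the instability of $Y$ when $B\sim_\Q lL$ with $l\neq2$.

\tableofcontents

\section{Preliminaries}

The ground field is $\C$. In this section $Z$ is a normal projective variety, and $\Delta$ is an effective $\Q$-divisor such that $-(K_Z+\Delta)$ is $\Q$-Cartier and ample. The pair $(Z,\Delta)$ is \emph{log Fano} if it is also klt.

\begin{definition}[$\beta$-invariant]
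A \emph{divisorial valuation} on $Z$ is a valuation $v=c\ord_F$, where $F$ is a prime divisor over $Z$ and $c\in\Q_{\geq0}$. Note that we include the trivial valuation. The log discrepancy of $v$ is $A_{Z,\Delta}(v)=cA_{Z,\Delta}(F)$.

Let $M$ be an ample Cartier divisor. The \emph{order} of a section of $kM$ is the value of $v$ on its zero divisor. A basis of $H^0(Z,kM)$ is \emph{compatible} with $v$ if, for each $x\in\R$, the space of sections of order at least $x$ is spanned by part of the basis. Let $S_k(M;v)$ be $1/k$ times the average order of the members of a compatible basis. By \cite[\S\S2--3]{BJ20},
\begin{equation}\label{limit}
\lim_{k\to\infty}S_k(M;v)=S(M;v):=\frac{c}{\vol(M)}\int_0^\infty\vol(M-xF)\,dx .
\end{equation}
The right side is defined for ample $\Q$-divisors, is homogeneous of degree one in $M$, and is positive if $c>0$. We set
\[
\beta_{Z,\Delta}(v)=A_{Z,\Delta}(v)-S(-K_Z-\Delta;v).
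\]
\end{definition}

\begin{definition}[product type]
A $\G_m$-action $\lambda\colon\G_m\times Z\to Z$ gives an inclusion $\lambda^*\colon\C(Z)\to\C(Z)(s)$, where $s$ is the coordinate on $\G_m$. Put
\[
\wt_\lambda(g)=\ord_{s=0}(\lambda^*g).
\]
A valuation is of \emph{product type} for $(Z,\Delta)$ if it equals $c\wt_\lambda$ for some $c\in\Q_{>0}$ and some action $\lambda$, possibly trivial, that preserves $\Delta$. Up to scaling, these are the valuations attached to product test configurations.
\end{definition}

\begin{thm}[valuative criterion]\label{criterion}
Let a torus, possibly trivial, act on a log Fano pair $(Z,\Delta)$.
\begin{enumerate}
\item $(Z,\Delta)$ is K-semistable if and only if $\beta_{Z,\Delta}(v)\geq0$ for every invariant divisorial valuation $v$.
\item $(Z,\Delta)$ is K-polystable if and only if, in addition, every such $v$ with $\beta_{Z,\Delta}(v)=0$ is of product type.
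\end{enumerate}
\end{thm}

For the trivial torus see \cite{Fuj19,Li17}, \cite[Theorem 3.11]{Fuj21} and \cite[Theorem 4.1]{BX19}. For the reduction to invariant valuations see \cite{LX20}, \cite[Theorem 1.4]{LWX21} and \cite[Theorem 1.1]{Zhu21}. In \cite[Definition 2.4]{Mal24} this criterion serves as the definition of K-stability.

Next we recall the description of invariant valuations from \cite[\S4]{BHJ17}.

\begin{lemma}\label{valuations}
Let $V$ be a klt projective variety, and let $\T=\G_m$ act on $V\times\P^1$ by scaling the coordinate $t$ of $\P^1$. Let $v$ be a $\T$-invariant valuation of $\C(V)(t)$, trivial on $\C$, and put $\mu=v|_{\C(V)}$.
\begin{enumerate}
\item For $g_j\in\C(V)$ we have $v\bigl(\sum_jg_jt^j\bigr)=\min_jv(g_jt^j)$. In particular, $\mu$ and $v(t)$ determine $v$.
\item If $v$ is divisorial, so is $\mu$. Every divisorial valuation on $V$ arises in this way.
\item If $v$ is divisorial, then $A_{V\times\P^1,\,V\times\{0,\infty\}}(v)=A_V(\mu)$.
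\end{enumerate}
\end{lemma}

\begin{proof}
The Laurent polynomials $h$ with $v(h)\geq x$ form a $\T$-stable $\C$-vector space, which therefore contains the homogeneous components of its elements. This proves (1). The first assertion of (2) is \cite[Lemma 4.1]{BHJ17}.

Now let $\mu=c\ord_F$, with $F$ a prime divisor on a resolution $W\to V$, and let $b\in\Q$. By (1), the invariant extension of $\mu$ with $v(t)=b$ is the monomial valuation on $W\times\P^1$ with weight $c$ along $F\times\P^1$ and weight $|b|$ along $W\times\{0\}$ or $W\times\{\infty\}$, according to the sign of $b$. It is divisorial because the weights are rational. Its log discrepancy on $V\times\P^1$ is $c+|b|+\mu(K_{W/V})=A_V(\mu)+|b|$, and its value on $V\times\{0,\infty\}$ is $|b|$.
\end{proof}

We also use two standard facts about group actions. The first is Blanchard's lemma \cite[Proposition 4.2.1]{BSU13}. For the second see \cite[\S2.4]{KKLV89}.

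\begin{lemma}\label{actions}
\leavevmode
\begin{enumerate}
\item If $\rho\colon Y\to V$ is a proper morphism of varieties with $\rho_*\cO_Y=\cO_V$, then every $\G_m$-action on $Y$ descends to $V$.
\item Every line bundle on a normal variety with a $\G_m$-action admits a linearization.
\end{enumerate}
\end{lemma}

\section{The Blow-up and Its Anticanonical Sections}\label{geometry}

Until Section~\ref{singularcase}, $V$ and $B$ are smooth. The Picard group of a Fano manifold is torsion-free, so $B\sim2L$.

Let $\phi\colon X=\P_V(L\oplus\cO_V)\to V$ be the projection, let $V_-$ be the negative section, and let $V_+$ be the chosen positive section. (These are $V_0$ and $V_\infty$ in \cite{Mal24}.) We identify $X\setminus V_-$ with the total space of $L$, with $V_+$ as its zero section, and let $\T=\G_m$ scale the fibres. Fix a nonzero rational section of $L$, and denote its divisor again by $L$. It gives a fibre coordinate $t$ with
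\[
\C(X)=\C(V)(t),\qquad \dv_X(t)=V_+-V_--\phi^*L .
\]

Let $\pi\colon Y\to X$ be the blow-up of $V_+\cap\phi^{-1}(B)$, and put $\rho=\phi\circ\pi$. The $\T$-action lifts to $Y$, and $\rho$ is a conic bundle whose fibres are reducible exactly over $B$. Write $D_\pm$ for the strict transform of $V_\pm$, and put $D=D_++D_-$. Write $E_+$ for the exceptional divisor and $E_-$ for the strict transform of $\phi^*B$. Then $\pi^*V_+=D_++E_+$ and $\rho^*B=E_++E_-$, so
\begin{equation}\label{divt}
\dv_Y(t)=D_+-D_-+E_+-\rho^*L=D_+-D_--E_-+\rho^*(B-L).
\end{equation}
Fix a canonical divisor $K_V$. We may take $K_X=\phi^*K_V-V_+-V_-$ and $K_Y=\pi^*K_X+E_+$, and then
\begin{equation}\label{canonical}
K_Y+D=\pi^*(K_X+V_++V_-)=\rho^*K_V .
\end{equation}
Finally, integration by parts shows that
\begin{equation}\label{aintegral}
a=\frac{\int_0^1u\,(r-u)^{n-1}\,du}{2\int_0^1(r-u)^{n-1}\,du}.
\end{equation}

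\begin{lemma}\label{fano}
The variety $Y$ is Fano, and $(V,aB)$ is log Fano with $-K_V-aB\sim_\Q(r-2a)L$.
\end{lemma}

\begin{proof}
The disjoint sections $D_-$ and $D_+$ have normal bundles $-L$ and $L-B\sim-L$. So $D+\rho^*L$ is trivial on $D$, and hence nef. Since $D$ meets every component of every fibre, it is $\rho$-ample, and $D+k\rho^*L$ is ample for $k\gg0$. As $r>1$, it follows by convexity that $-K_Y\sim_\Q D+r\rho^*L$ is ample. The second claim holds because $0<a<\frac12$ by \eqref{aintegral}.
\end{proof}

Fix an integer $m>0$. For $j\in\Z$ define divisors $\Gamma_j$ on $Y$ and $M_j$ on $V$ by
\begin{align*}
\Gamma_j&=(m+j)D_++(m-j)D_-+|j|E_+, & M_j&=-mK_V-|j|L &&\text{if } j\geq0,\\
\Gamma_j&=(m+j)D_++(m-j)D_-+|j|E_-, & M_j&=-mK_V-|j|(B-L) &&\text{if } j\leq0 .
\end{align*}
Observe that
\begin{equation}\label{pairing}
\Gamma_j+\Gamma_{-j}=2mD+|j|\rho^*B .
\end{equation}

\begin{lemma}\label{sections}
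As subspaces of $\C(V)(t)$,
\[
H^0(Y,-mK_Y)=\bigoplus_{j=-m}^mH^0(V,M_j)\,t^j .
\]
If the section $g\in H^0(V,M_j)$ has zero divisor $G$, then the section $gt^j$ has zero divisor $\Gamma_j+\rho^*G$.
\end{lemma}

\begin{proof}
The divisor $K_Y$ is $\T$-invariant, so the left side is spanned by eigenfunctions $gt^j$ with $g\in\C(V)^*$. By \eqref{divt} and \eqref{canonical},
\[
\dv_Y(gt^j)-mK_Y=\Gamma_j+\rho^*G,\qquad\text{where } G=\dv_V(g)+M_j .
\]
The coefficient of $D_\pm$ here is $m\pm j$. Since $\Gamma_j$ involves at most one of $E_+$ and $E_-$, each prime divisor of $V$ is the image of a prime divisor of $Y$ that does not occur in $\Gamma_j$. So $\Gamma_j+\rho^*G$ is effective if and only if $|j|\leq m$ and $G$ is effective.
\end{proof}

\section{Proof of the Main Theorem}

In this section $v$ is a $\T$-invariant divisorial valuation on $Y$, and $\mu=v|_{\C(V)}$. Thus $v(\rho^*G)=\mu(G)$ for every Cartier divisor $G$ on $V$.

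\subsection{K-Semistability}

\begin{prop}\label{beta}
We have
\begin{align}
A_Y(v)&=v(D)+A_V(\mu),\label{A}\\
S(-K_Y;v)&=v(D)+a\,\mu(B)+(r-2a)\,S(L;\mu).\label{S}
\end{align}
Consequently $\beta_Y(v)=\beta_{V,aB}(\mu)$.
\end{prop}

\begin{proof}
Over a neighbourhood of the centre of $\mu$, the pair $(X,V_++V_-)$ is $\T$-equivariantly isomorphic to $(V\times\P^1,V\times\{0,\infty\})$. So \eqref{canonical} and Lemma~\ref{valuations}(3) give
\[
A_Y(v)-v(D)=A_{Y,D}(v)=A_{X,V_++V_-}(v)=A_V(\mu),
\]
which is \eqref{A}.

For \eqref{S}, take $m$ large and divisible, so that $M_j\sim(mr-|j|)L$. For $|j|\leq m$ put $p_j=h^0(V,M_j)/h^0(Y,-mK_Y)$. Then $\sum_jp_j=1$ and $p_j=p_{-j}$. Choose a basis of each $H^0(V,M_j)$ compatible with $\mu$, and multiply it by $t^j$. By Lemma~\ref{sections}, this adds $v(\Gamma_j)$ to every order, and the resulting sections together form a basis of $H^0(Y,-mK_Y)$. By Lemma~\ref{valuations}(1), this basis is compatible with $v$. Therefore
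\[
S_m(-K_Y;v)=\sum_jp_j\frac{v(\Gamma_j)}{m}+\sum_jp_j\Bigl(r-\frac{|j|}{m}\Bigr)S_{mr-|j|}(L;\mu).
\]
Put $a_m=\sum_jp_j|j|/(2m)$. By \eqref{pairing} and the symmetry $p_j=p_{-j}$, the first sum equals $v(D)+a_m\,\mu(B)$.

Now let $m\to\infty$. The integers $mr-|j|\geq m(r-1)$ tend to infinity uniformly in $j$. So by \eqref{limit} the second sum is $(r-2a_m)S(L;\mu)+o(1)$. For the same reason, and because $h^0(V,kL)$ is asymptotic to a constant times $k^{n-1}$,
\[
\lim_{m\to\infty}a_m=\lim_{m\to\infty}\frac{\sum_j\frac{|j|}{m}\bigl(r-\frac{|j|}{m}\bigr)^{n-1}}{2\sum_j\bigl(r-\frac{|j|}{m}\bigr)^{n-1}}=a
\]
by \eqref{aintegral}. This proves \eqref{S}. Subtracting it from \eqref{A} gives
\[
\beta_Y(v)=A_V(\mu)-a\,\mu(B)-S\bigl((r-2a)L;\mu\bigr)=\beta_{V,aB}(\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, semistable case]
By Lemma~\ref{valuations}(2), $v\mapsto\mu$ maps the $\T$-invariant divisorial valuations on $Y$ onto the divisorial valuations on $V$. By Proposition~\ref{beta} it preserves $\beta$. Apply Theorem~\ref{criterion}(1) to $Y$ with the torus $\T$, and to $(V,aB)$ with the trivial torus.
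\end{proof}

\subsection{K-Polystability}

\begin{lemma}\label{product}
The valuation $v$ is of product type for $Y$ if and only if $\mu$ is of product type for $(V,aB)$.
\end{lemma}

\begin{proof}
If $\rho$ is equivariant for $\G_m$-actions $\tilde\lambda$ on $Y$ and $\lambda$ on $V$, then $\wt_{\tilde\lambda}$ restricts to $\wt_\lambda$ by definition.

Suppose that $v=c\wt_{\tilde\lambda}$. By Lemma~\ref{actions}(1), $\tilde\lambda$ descends to an action $\lambda$ on $V$. This action preserves $B$, which is the locus of reducible fibres. So $\mu=c\wt_\lambda$ is of product type.

Conversely, suppose that $\mu=c\wt_\lambda$, where $\lambda$ preserves $B$. After rescaling $v$ and replacing $\lambda$ by a power, we may assume that $\mu=\wt_\lambda$ and $v(t)\in\Z$. By Lemma~\ref{actions}(2), $L$ has a linearization. It lifts $\lambda$ to an action on $X$ that commutes with $\T$ and preserves the centre of the blow-up, and hence to an action $\tilde\lambda$ on $Y$ that commutes with $\T$. So $\wt_{\tilde\lambda}$ is a $\T$-invariant extension of $\mu$. Twisting the linearization by the character $s^k$, $k\in\Z$, multiplies $\tilde\lambda^*t$ by $s^k$, and so adds $k$ to the integer $\wt_{\tilde\lambda}(t)$. We can thus arrange that $\wt_{\tilde\lambda}(t)=v(t)$. Then $v=\wt_{\tilde\lambda}$ by Lemma~\ref{valuations}(1).
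\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, polystable case]
The surjection $v\mapsto\mu$ preserves $\beta$, and by Lemma~\ref{product} the valuation $v$ is of product type exactly when $\mu$ is. So the condition of Theorem~\ref{criterion}(2) holds for $Y$ with the torus $\T$ if and only if it holds for $(V,aB)$ with the trivial torus.
\end{proof}

\subsection{The Singular Case}\label{singularcase}

\begin{proof}[Proof of Theorem~\ref{singular}]
Here $\pi$ is the blow-up of the subscheme $V_+\cap\phi^{-1}(B)$. By \cite[Remark 2.2, Proposition 2.3 and (2.4)]{CDFKM}, the variety $Y$ is normal, $-K_Y\sim_\Q D-\rho^*K_V$ is ample, and locally over $V$ we have $Y=\{xy=fz^2\}\subset V\times\P^2$, where $f$ is an equation of $B$.

Let $E_+$ be the exceptional Cartier divisor, and put $E_-=\rho^*B-E_+$. These are effective divisors with supports $\{f=x=0\}$ and $\{f=y=0\}$, and \eqref{divt} holds as before. So does \eqref{canonical}, because $K_Y+D-\pi^*(K_X+V_++V_-)$ is $\pi$-exceptional and $\Q$-linearly trivial. The proofs of Lemma~\ref{sections} and Proposition~\ref{beta} now apply unchanged, with $m$ chosen so that $mK_V$ is Cartier. The proof of Lemma~\ref{product} also applies, since a $\G_m$-action that preserves the support of $B$ preserves each component, and hence $B$.

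It remains to check the klt hypotheses of Theorem~\ref{criterion}. Let $v$ be nontrivial. Either $\mu$ is nontrivial or $v$ is a positive multiple of $\ord_{D_\pm}$, so $A_Y(v)>0$ by \eqref{A}. Applying this to the exceptional divisors of a $\T$-equivariant log resolution shows that $Y$ is klt. If $Y$ is K-semistable, then Proposition~\ref{beta} gives $A_{V,aB}(\mu)\geq(r-2a)S(L;\mu)>0$ for every nontrivial divisorial $\mu$, so $(V,aB)$ is klt. We conclude as for Theorem~\ref{main}.
\end{proof}

\section{Examples}

\begin{exa}
Let $V=\P^1$ and $L=\cO(1)$, and let $B$ consist of two distinct points. Then $Y$ is the sextic del Pezzo surface and $a=\frac29$. A point $p\notin B$ has $\beta_{V,aB}(\ord_p)=1-(1-a)=\frac29$. For the fibre $C$ over $p$, the Zariski decomposition of $-K_Y-uC$ gives
\[
\beta_Y(\ord_C)=1-\frac16\left(\int_0^2(6-4u)\,du+\int_1^22(u-1)^2\,du\right)=\frac29,
\]
in agreement with Proposition~\ref{beta}.
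\end{exa}

\begin{exa}
Let $V=\P^2$ and $L=\cO(2)$, and let $B$ be any plane quartic, possibly non-reduced. Then $a=\frac9{52}$. For $0<c<\frac38$, the pair $(\P^2,cB)$ is K-semistable (resp.\ K-polystable) exactly when $B$ is GIT semistable (resp.\ polystable) \cite{ADL24}. By Theorem~\ref{singular} the same is true of $Y$. This recovers the K-polystability of the singular threefolds in \cite[Theorem 1.13]{CDFKM}.
\end{exa}

\section{Other Blow-ups}\label{other}

The following is \cite[Theorem 1.3]{Mal24}. See also \cite[Remark 2.6]{CDFKM}, where the instability is traced to \cite{Fuj16}, and \cite{ZZ22} for the case $l=0$, in which $B=0$ and $Y=X$.

\begin{prop}
Let $V$ and $B$ be smooth, with $B\sim_\Q lL$ and $0\leq l<r+1$. Then $Y$ is Fano. It is destabilized by $D_+$ if $l>2$, and by $D_-$ if $l<2$.
\end{prop}

\begin{proof}
The divisor $D+\max\{1,l-1\}\rho^*L$ is nef, so $Y$ is Fano as in Lemma~\ref{fano}. The proof of Lemma~\ref{sections} did not use the class of $B$. By that lemma, every nonzero section of weight $j$ has order $m\pm j$ along $D_\pm$. Moreover $M_j\sim_\Q(mr-j)L$ for $j\geq0$, and $M_j\sim_\Q(mr-(l-1)|j|)L$ for $j\leq0$. Averaging as in Proposition~\ref{beta} gives
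\[
\beta_Y(\ord_{D_\pm})=\mp\,\frac{\int_0^1u\,\bigl[(r-u)^{n-1}-(r-(l-1)u)^{n-1}\bigr]\,du}{\int_0^1\bigl[(r-u)^{n-1}+(r-(l-1)u)^{n-1}\bigr]\,du}.
\]
For $0<u\leq 1$, the integrand in the numerator has the sign of $l-2$.
\end{proof}

\end{document}
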